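\documentclass[10pt,reqno,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{esint}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\tr}{trace}

\begin{document}

\title{A Short Proof of the Nonlinear Mean Value Property for Monge-Amp\`ere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanc, Charro, Manfredi, and Rossi characterized the convex solutions of the
Monge-Amp\`ere equation by asymptotic mean value formulas in which one minimizes
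over ellipsoids of a given volume. We give a short proof of their results. It
rests on the fact that contracting an ellipsoid towards its center cannot increase
the average of a convex function. A single argument yields the local, non-local,
surface, and discrete formulas, and it only needs second-order differentiability
at the point under consideration.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

By classical theorems of Blaschke \cite{Blaschke} and Privaloff \cite{Privaloff},
the harmonic functions in a domain $\Omega\subset\R^n$ are exactly the continuous
functions for which
\[
u(x)=\fint_{B_\eps(x)}u(y)\,dy+o(\eps^2)\qquad\text{as }\eps\to0
\]
at each point of $\Omega$. Several nonlinear equations admit a similar description,
provided that the average is suitably modified and the expansion is read in the
viscosity sense. The model case is the $p$-Laplacian \cite{MPR}; a general
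framework and further references can be found in \cite{dTRR}.

For the Monge-Amp\`ere equation
\begin{equation}\label{eq.MA}
\det D^2u=f\qquad\text{in }\Omega,
\end{equation}
the appropriate average was found by Blanc, Charro, Manfredi, and Rossi
\cite{BCMR}. One takes the mean of $u$ over each ellipsoid
\[
E_\eps(A,x)=\{x+Ay:\ |y|\le\eps\},\qquad \det A=1,
\]
and then minimizes in $A$. Since these ellipsoids can be arbitrarily long, the
matrices have to be restricted, and \cite{BCMR} does so in two ways. Fix a positive
function $\phi$ with
\begin{equation}\label{eq.phi}
\phi(\eps)\to\infty\quad\text{and}\quad \eps\,\phi(\eps)\to0\qquad\text{as }\eps\to0.
\end{equation}
The \emph{local} and the \emph{non-local} classes of matrices are, respectively,
\begin{align}
\A_\eps&=\big\{A:\ \det A=1,\ \ A=A^t,\ \ 0<A\le\phi(\eps)I\big\},\label{eq.local}\\
\A_\eps&=\big\{A:\ \det A=1,\ \ E_\eps(A,x)\subset\Omega\big\}.\label{eq.nonlocal}
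\end{align}
The ellipsoids of the first class collapse to $x$ as $\eps\to0$, while those of the
second may stretch across the whole domain.

Our purpose is to give a short proof of the main results of \cite{BCMR}. The first
statement contains \cite[Theorems 1.1 and 1.3]{BCMR}, where $u$ is assumed to be
of class $C^2$.

\begin{theorem}\label{thm.pointwise}
Let $u$ be convex in $\Omega$ and twice differentiable at $x\in\Omega$, and let
$\A_\eps$ be given by either \eqref{eq.local} or \eqref{eq.nonlocal}. Then, as
$\eps\to0$,
\begin{equation}\label{eq.pointwise}
u(x)=\inf_{A\in\A_\eps}\bigg\{\fint_{B_\eps(0)}u(x+Ay)\,dy\bigg\}
-\frac{n}{2(n+2)}\big(\det D^2u(x)\big)^{1/n}\eps^2+o(\eps^2).
\end{equation}
\end{theorem}

The second statement is \cite[Theorems 1.2 and 1.4]{BCMR}. The terminology is
recalled in Section \ref{sec.prelim}.

\begin{theorem}\label{thm.viscosity}
Let $f\in C(\Omega)$ be non-negative, and let $\A_\eps$ be given by either
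\eqref{eq.local} or \eqref{eq.nonlocal}. A convex function $u\in C(\Omega)$ is a
viscosity subsolution of \eqref{eq.MA} if and only if
\begin{equation}\label{eq.viscosity}
u(x)\le\inf_{A\in\A_\eps}\bigg\{\fint_{B_\eps(0)}u(x+Ay)\,dy\bigg\}
-\frac{n}{2(n+2)}\,(f(x))^{1/n}\eps^2+o(\eps^2)
\end{equation}
holds in $\Omega$ in the viscosity sense. Supersolutions are characterized in the
same way by the reverse inequality.
\end{theorem}

The difficulty in Theorem \ref{thm.pointwise} is that Taylor's formula is not
uniform over an unbounded family of matrices. In \cite{BCMR} the local formula is
obtained by trapping $u$ between paraboloids with Hessians $D^2u(x)\pm\eta I$,
bounding the matrices that compete in the infimum for these paraboloids, and
estimating the perturbed determinants. The non-local formula takes a further step
\cite[Lemma 3.2]{BCMR}: an argument by contradiction, based on the volume of caps
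of ellipsoids, shows that almost minimizing ellipsoids concentrate at $x$ when
$D^2u(x)>0$. The same authors later shortened the first part in their work on
parabolic equations \cite{BCMRpar}, and extended the local formula to other
operators in \cite{BCMRgen}. Both papers work with the bound $A\le\phi(\eps)I$, and
we know of no other proof of the non-local formula.

The proof given here uses neither comparison paraboloids nor any information on
minimizers. We contract every competitor $A$ to the multiple $sA$, $s\le1$, on
which the quadratic part of $u$ takes exactly the optimal value. By convexity the
average does not go up. If $D^2u(x)>0$ the contracted matrices form a bounded set,
so Taylor's formula applies to all of them at once. They no longer have determinant
one, but this does not matter for a lower bound.

The other ingredients are known. The expression of the determinant as an infimum of
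traces is classical, see \cite{Gaveau}, and is also the basis of \cite{BCMR}. Our
upper bound comes from freezing a nearly optimal matrix, as is done for singular
Hessians in \cite[Section 3]{BCMRpar}. The contraction is reminiscent of Krylov's
Bellman form of \eqref{eq.MA}, in which the controls are made compact by
normalizing their trace \cite{Krylov,FJ}. For infima over volume-preserving maps in
the setting of integro-differential operators, see \cite{CC,CS}.

\begin{remark}\label{rem.surface}
As in \cite[Remark 1.5]{BCMR}, both theorems remain true with averages over
$\partial B_\eps(0)$, if the constant $\frac{n}{2(n+2)}$ is changed to $\frac12$.
The proofs below include this case.
\end{remark}

\begin{remark}
Alexandrov's theorem states that a convex function is twice differentiable almost
everywhere \cite[Section 6.4]{EG}. Hence \eqref{eq.pointwise} holds at almost every
point for an arbitrary convex function.
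\end{remark}

The argument also gives the discrete formula \cite[Theorem 1.8]{BCMR}. Write
$\mathbb O$ for the collection of orthonormal bases $V=\{v_1,\dots,v_n\}$ of
$\R^n$, and $I_\eps^n$ for the set of $\alpha\in(0,\phi^2(\eps))^n$ with
$\alpha_1\cdots\alpha_n=1$.

\begin{theorem}\label{thm.discrete}
Let $f\in C(\Omega)$ be non-negative. A convex function $u$ is a viscosity solution
of \eqref{eq.MA} if and only if
\begin{equation}\label{eq.discrete}
u(x)=\inf_{V\in\mathbb O}\ \inf_{\alpha\in I^n_\eps}
\bigg\{\frac1{2n}\sum_{i=1}^n\Big(u(x+\eps\sqrt{\alpha_i}\,v_i)
+u(x-\eps\sqrt{\alpha_i}\,v_i)\Big)\bigg\}
-\frac{\eps^2}{2}(f(x))^{1/n}+o(\eps^2)
\end{equation}
holds in $\Omega$ in the viscosity sense.
\end{theorem}

Section \ref{sec.prelim} contains the definitions and two elementary identities.
Theorems \ref{thm.pointwise} and \ref{thm.viscosity} are proved in Section
\ref{sec.proof}, and the two halves of the proof are illustrated in Section
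\ref{sec.examples}. Section \ref{sec.discrete} deals with Theorem
\ref{thm.discrete}.

\section{Notation and preliminaries}\label{sec.prelim}

Throughout, $\Omega$ is open and balls are closed. A function is called convex in
$\Omega$ if it is convex on every segment contained in $\Omega$, so the shape of
$\Omega$ plays no role. We say that $u$ is twice differentiable at $x$ if there are
a vector $\nabla u(x)$ and a symmetric matrix $D^2u(x)$ such that
\begin{equation}\label{eq.taylor}
u(x+z)=u(x)+\langle\nabla u(x),z\rangle+\tfrac12\langle D^2u(x)z,z\rangle+o(|z|^2)
\qquad\text{as }z\to0.
\end{equation}
For convex $u$ this forces $D^2u(x)\ge0$. Matrices are measured in the norm
$\|B\|^2=\tr(B^tB)$, which satisfies $|By|\le\|B\|\,|y|$.

A convex paraboloid is a polynomial $P$ of degree at most two with $D^2P\ge0$. It
touches $u$ from above (below) at $x$ if $P(x)=u(x)$ and $P\ge u$ ($P\le u$) near
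$x$. The following notions are those of \cite{BCMR}.

\begin{definition}\label{def.viscosity}
A convex function $u$ is a viscosity subsolution (supersolution) of \eqref{eq.MA}
if $\det D^2P\ge f(x)$ (respectively, $\le$) whenever a convex paraboloid $P$
touches $u$ from above (below) at a point $x\in\Omega$. A mean value inequality
$u(x)\le\cdots$ (respectively, $\ge$) holds in the viscosity sense if, for the same
pairs $(P,x)$, it holds at $x$ with $P$ in place of $u$. For solutions, and for
mean value equalities, both conditions are required.
\end{definition}

Here $g(\eps)\le o(\eps^2)$ stands for $\limsup_{\eps\to0}g(\eps)/\eps^2\le0$, and
similarly for $\ge$.

To treat all the averages together, let $\mu$ be a probability measure on $B_1(0)$
such that
\begin{equation}\label{eq.moments}
\int y_i\,d\mu(y)=0,\qquad \int y_iy_j\,d\mu(y)=\kappa\,\delta_{ij}
\end{equation}
for some $\kappa>0$. By symmetry, the uniform measures on $B_1(0)$, on
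$\partial B_1(0)$, and on $\{\pm e_1,\dots,\pm e_n\}$ have this property. Since
$n\kappa=\int|y|^2\,d\mu$, their constants are $\kappa=\frac1{n+2}$, $\frac1n$, and
$\frac1n$, respectively. From \eqref{eq.moments} we get, for all matrices $H$ and
$B$,
\begin{equation}\label{eq.trace}
\int\langle HBy,By\rangle\,d\mu(y)=\kappa\tr(B^tHB).
\end{equation}

We also need a standard form of the arithmetic--geometric mean inequality.

\begin{lemma}\label{lem.det}
Let $H\ge0$ be symmetric. Then $\inf_{\det A=1}\tr(A^tHA)=n(\det H)^{1/n}$, and the
infimum is unchanged if it is taken over symmetric positive definite matrices only.
\end{lemma}

\begin{proof}
If $\det A=1$, the eigenvalues of $A^tHA$ are non-negative and their product is
$\det H$, so their sum is at least $n(\det H)^{1/n}$. Conversely, for $\delta>0$
let $K=H+\delta I$ and $S=(\det K)^{1/(2n)}K^{-1/2}$. Then $S>0$, $\det S=1$, and
$\tr(SHS)\le\tr(SKS)=n(\det K)^{1/n}$. Now let $\delta\to0$.
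\end{proof}

\section{Proof of the main results: Theorems \ref{thm.pointwise} and
\ref{thm.viscosity}}\label{sec.proof}

All the formulas are instances of the next proposition. Its hypotheses say that the
admissible ellipsoids lie in $\Omega$, and that each fixed shape is eventually
admissible.

\begin{proposition}\label{prop.main}
Let $u$ be convex in $\Omega$ and twice differentiable at $x\in\Omega$, and let
$\mu$ satisfy \eqref{eq.moments}. Let $\A_\eps$ be sets of matrices of determinant
one such that
\begin{enumerate}
\item[(i)] for all small $\eps$, we have $E_\eps(A,x)\subset\Omega$ for every
$A\in\A_\eps$;
\item[(ii)] for each symmetric $S>0$ with $\det S=1$ there is a rotation $Q$ such
that $SQ\in\A_\eps$ for all small $\eps$.
\end{enumerate}
Then
\[
\inf_{A\in\A_\eps}\int u(x+\eps Ay)\,d\mu(y)
=u(x)+\frac{n\kappa}{2}\big(\det D^2u(x)\big)^{1/n}\eps^2+o(\eps^2)
\qquad\text{as }\eps\to0.
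\]
\end{proposition}

\begin{proof}
Put $H=D^2u(x)$, $m=n(\det H)^{1/n}$, and
\[
w(z)=u(x+z)-u(x)-\langle\nabla u(x),z\rangle,\qquad M(B)=\int w(By)\,d\mu(y).
\]
Linear functions have mean zero, so the claim is that
$\inf_{A\in\A_\eps}M(\eps A)=\frac\kappa2 m\eps^2+o(\eps^2)$. By \eqref{eq.taylor}
and \eqref{eq.trace},
\begin{equation}\label{eq.expansion}
M(B)=\frac\kappa2\tr(B^tHB)+o(\|B\|^2)\qquad\text{as }B\to0.
\end{equation}
Moreover, $w$ is convex and vanishes at the origin together with its gradient, so
it is non-negative and non-decreasing along rays. In view of (i), this gives
\begin{equation}\label{eq.monotone}
0\le M(\eps sA)\le M(\eps A)\qquad\text{for }A\in\A_\eps\text{ and }0\le s\le1.
\end{equation}

\emph{Upper bound.} Fix $S$ and $Q$ as in (ii). By \eqref{eq.expansion},
\[
\limsup_{\eps\to0}\ \eps^{-2}\inf_{A\in\A_\eps}M(\eps A)
\le\lim_{\eps\to0}\eps^{-2}M(\eps SQ)=\frac\kappa2\tr(SHS).
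\]
By Lemma \ref{lem.det}, the infimum of the right-hand side over $S$ is
$\frac\kappa2m$.

\emph{Lower bound.} If $m=0$ it suffices to note that $M(\eps A)\ge0$. If $m>0$,
the least eigenvalue $\lambda$ of $H$ is positive. Given $A\in\A_\eps$, we have
$\tr(A^tHA)\ge m$ by Lemma \ref{lem.det}, so there is $s\in(0,1]$ for which $B=sA$
satisfies
\[
\tr(B^tHB)=m,\qquad\text{and hence}\qquad\|B\|^2\le m/\lambda.
\]
Then \eqref{eq.monotone} and \eqref{eq.expansion} yield
\[
M(\eps A)\ge M(\eps B)=\frac\kappa2\,m\eps^2+o(\eps^2).
\]
The remainder is uniform in $A$, because the bound on $\|B\|$ depends on neither
$A$ nor $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.pointwise}]
Both classes satisfy (i), and (ii) with $Q=I$. For \eqref{eq.local}, (i) holds
because $E_\eps(A,x)\subset B_{\eps\phi(\eps)}(x)$ and $\eps\phi(\eps)\to0$, and
(ii) holds because $\phi(\eps)\to\infty$. For \eqref{eq.nonlocal}, (i) is the
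definition, and (ii) holds because $\Omega$ is open. Proposition \ref{prop.main}
with the uniform measure on $B_1(0)$ is now \eqref{eq.pointwise}. The uniform
measure on $\partial B_1(0)$ gives the formula of Remark \ref{rem.surface}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.viscosity}]
Let $P$ be a convex paraboloid and $x\in\Omega$. By Theorem \ref{thm.pointwise},
inequality \eqref{eq.viscosity} for $P$ at $x$ reads
\[
(f(x))^{1/n}\eps^2\le(\det D^2P)^{1/n}\eps^2+o(\eps^2),
\]
which is equivalent to $\det D^2P\ge f(x)$. Likewise, the reverse inequality is
equivalent to $\det D^2P\le f(x)$. Thus the equation and the mean value formula
impose the same condition on every test paraboloid in Definition
\ref{def.viscosity}. This applies equally to surface averages.
\end{proof}

\begin{remark}
The proof also gives a rate. Suppose that $H>0$ and that the error in
\eqref{eq.taylor} is $O(|z|^{2+\gamma})$ with $\gamma>0$. Then the error in
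\eqref{eq.expansion} is $O(\|B\|^{2+\gamma})$. Choosing
$S=(\det H)^{1/(2n)}H^{-1/2}$ in the upper bound, so that $\tr(SHS)=m$, we find
that the remainder in \eqref{eq.pointwise} is $O(\eps^{2+\gamma})$ for both classes.
\end{remark}

\section{Examples}\label{sec.examples}

In this section $n\ge2$, and
$A_\tau=\operatorname{diag}(\tau^{n-1},\tau^{-1},\dots,\tau^{-1})$ for $\tau>0$.

Away from $x$, the lower bound uses convexity only through the monotonicity of $w$
along rays. Our first example shows that it is not enough to have $w\ge0$ and
convexity near $x$; compare with \cite[Example 4.3]{BCMR}.

\begin{example}
For $u(z)=|z|^2e^{-|z|^2}$ in $\Omega=\R^n$, the non-local formula fails at the
origin.
\end{example}

Indeed, $u\ge0=u(0)$ and $D^2u(0)=2I$, so \eqref{eq.pointwise} would make the
infimum equal to $\frac n{n+2}\eps^2+o(\eps^2)$. However, $u(A_\tau y)\to0$ as
$\tau\to\infty$ whenever $y_1\neq0$. By dominated convergence, the infimum is zero
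for every $\eps$.

The argument for the upper bound can be used even where $u$ is not twice
differentiable. In this way one quickly recovers the point-wise formula in
\cite[Example 4.4]{BCMR}.

\begin{example}
For $u(z)=\frac12(|z|-1)_+^2$ in $\R^n$ and $x=e_1$, the infimum in
\eqref{eq.pointwise} is $u(x)+o(\eps^2)$ for both classes.
\end{example}

Here $u(x)=0$, and $|e_1+z|\le1+z_1+\frac12|z|^2$ gives
$0\le u(e_1+z)\le z_1^2+\frac14|z|^4$. For fixed $\tau$ we deduce that
\[
0\le\fint_{B_\eps(0)}u(e_1+A_\tau y)\,dy\le\frac{\tau^{2(n-1)}}{n+2}\,\eps^2+O(\eps^4).
\]
It remains to divide by $\eps^2$, let $\eps\to0$, and then let $\tau\to0$.

\section{The discrete mean value formula}\label{sec.discrete}

\begin{proof}[Proof of Theorem \ref{thm.discrete}]
Changing the sign of $v_1$ does not affect the sum in \eqref{eq.discrete}, so we
may consider positively oriented bases only. Let $\A_\eps$ consist of the matrices
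with columns $\sqrt{\alpha_1}\,v_1,\dots,\sqrt{\alpha_n}\,v_n$, where $V$ is such a
basis and $\alpha\in I_\eps^n$. They have determinant one. If $\mu$ is the uniform
measure on $\{\pm e_1,\dots,\pm e_n\}$, the expression in braces in
\eqref{eq.discrete} equals $\int u(x+\eps Ay)\,d\mu(y)$.

Condition (i) of Proposition \ref{prop.main} holds since $|Ay|\le\phi(\eps)|y|$ for
$A\in\A_\eps$. To check (ii), let $Q$ be a rotation whose columns $v_i$ are
eigenvectors of $S$, say $Sv_i=\sqrt{\alpha_i}\,v_i$. The columns of $SQ$ are then
$\sqrt{\alpha_i}\,v_i$, so $SQ\in\A_\eps$ as soon as
$\phi^2(\eps)>\max_i\alpha_i$.

Since $\kappa=1/n$, the proposition shows that every convex function that is twice
differentiable at $x$ satisfies \eqref{eq.discrete} with the determinant of its
Hessian in place of $f(x)$. In particular, for a convex paraboloid $P$, the
inequality $\le$ (respectively, $\ge$) in \eqref{eq.discrete} is equivalent to
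$\det D^2P\ge f(x)$ (respectively, $\le$). The theorem follows from Definition
\ref{def.viscosity}.
\end{proof}

\end{document}
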